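\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\G}{{\rm G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Critical stationary fluctuations: an elementary proof]{An
elementary proof of critical stationary fluctuations in
reaction--diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cardoso, Landim and Tsunoda considered symmetric exclusion on the
discrete circle, superposed with a weak critical Glauber dynamics.
They proved that the stationary magnetization, divided by $n^{3/4}$,
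converges to the law with density proportional to
$\exp\{-2(\theta y^2+y^4/2)\}$. We give a short, self-contained proof
of their theorem, based on the stationarity equation and the
Cauchy--Schwarz inequality. It needs no logarithmic Sobolev
inequality, no concentration estimate and no convergence of processes.
One more energy estimate removes the assumption that the Glauber
dynamics is weak, both from this theorem and from the central limit
theorem for the fast modes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

At a critical point, the order parameter of a large system is expected
to fluctuate more than the central limit theorem predicts, and to have
a non-Gaussian limit. For mean-field models this is classical, both in
equilibrium \cite{EN} and for the dynamics \cite{Daw}. For local
interactions it is much harder to prove, because the magnetization no
longer obeys a closed equation.

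The reaction--diffusion process of De Masi, Ferrari and Lebowitz
\cite{DFL} is a local model in which this obstacle has been overcome.
Dagallier and Landim \cite{DL} showed that its critical magnetization
converges, in dimension one, to a diffusion with cubic drift. Cardoso,
Landim and Tsunoda \cite{CLT} then showed that the stationary
magnetization converges to the invariant law of that diffusion. Both
results require the strength $a$ of the reaction to be small. In
\cite{DL}, general $a$ is covered conditionally on a conjectured
logarithmic Sobolev inequality.

The proof in \cite{CLT}, which is the only one we know of, has two
substantial components. One is a logarithmic Sobolev inequality for a
tilted reference measure, derived from the corresponding inequality
for the exclusion process and from sharp estimates on a birth-death
chain. The other is the dynamical theory of \cite{DL}, including its
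entropy, moment and tightness estimates.

Our aim is to prove the theorem of \cite{CLT} without either
component. We work only with the stationary state $\mu$ and with one
number attached to it: the $\ell^2$ distance $\delta$ between
$\sqrt\mu$ and its image under the exchange of two neighboring spins.
There are three steps.
\begin{enumerate}
\item Under a translation invariant measure, a local function can be
replaced by its mean-field average at a cost $O(n^2\delta^2+n^{-1})$.
\item Stationarity, tested on the logarithm of a density, then gives
$n^3\delta^2\le Ca(n^3\delta^2+1)$. For small $a$, the cost in (1) is
therefore $O(n^{-1})$.
\item Stationarity, tested on functions of the magnetization, gives
tightness and a first order differential equation for the limit law.
\end{enumerate}
This argument occupies Sections \ref{sec:main} and \ref{sec:repl} and
quotes no result from the literature. We then extend the theorem, and
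the Gaussian limit of the fast modes obtained in \cite{CLT}, to every
$a>0$. As far as we know this extension is new. We do not recover the
dynamical results of \cite{DL}.

Several ideas are borrowed. Step (2) is the entropy production
computation of \cite{GPV, Yau}; see \cite{ELS, GJMM} for its use on
stationary states. The tilt used in it is that of the measure
$\nu^n_U$ of \cite{DL}, and its conclusion is a stationary counterpart
of an estimate of \cite{DL}. Step (3) is a qualitative form of Stein's
method, as applied to the Curie--Weiss model in \cite{CS, EL} and to
stationary Markov chains in \cite{BD}. Step (1) is a variant of the
main lemma of Jara and Menezes \cite{JM}, and its summation and
integration by parts come from \cite{GJS, JM}. These operations leave
the second moment of a weighted sum of spins. In \cite{JM, GJMM} that
moment is bounded by a relative entropy, which must then be controlled
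in turn. Our simplification is to bound it by its own square root,
through a second integration by parts (Lemma \ref{lem:lln}). No
relative entropy then has to be estimated.

Section \ref{sec:model} contains the definitions and statements. In
Section \ref{sec:main} we deduce Theorem \ref{main} from the
replacement inequality of step (1), which is proved in Section
\ref{sec:repl}. Sections \ref{sec:all} and \ref{sec:fast} treat
general $a$ and the fast modes, and are not needed for Theorem
\ref{main}.

\section{Model and results}\label{sec:model}

Let $\T_n=\Z/n\Z$, and write $|x|$ for the distance from $x\in\T_n$ to
$0$. We use spin configurations
$\sigma\in\Omega_n:=\{-1,1\}^{\T_n}$; the occupation variables of
\cite{CLT} are $\eta(x)=(1+\sigma_x)/2$. Let $\sigma^{x,y}$ be
$\sigma$ with the spins at $x$ and $y$ exchanged, and let $\sigma^x$
be $\sigma$ with the spin at $x$ reversed. Put
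$\nabla_{x,y}F(\sigma)=F(\sigma^{x,y})-F(\sigma)$ and
$\nabla_xF(\sigma)=F(\sigma^x)-F(\sigma)$. The generator is
\[
L_n=n^2L_n^\ex+aL_n^\G,\qquad
L_n^\ex=\sum_{x\in\T_n}\nabla_{x,x+1},\qquad
L_n^\G=\sum_{x\in\T_n}c_x\nabla_x,
\]
where $a>0$ and
\begin{align*}
c_x(\sigma)&=1-\gamma\sigma_x(\sigma_{x-1}+\sigma_{x+1})
+\gamma^2\sigma_{x-1}\sigma_{x+1}\\
&=(1-\gamma\sigma_x\sigma_{x-1})(1-\gamma\sigma_x\sigma_{x+1}),
\qquad \gamma=\frac12\Big(1-\frac{\theta}{\sqrt n}\Big),
\end{align*}
for a fixed $\theta\in\R$. We always take $n\ge\max\{8,4\theta^2\}$,
so that $1/4\le\gamma\le3/4$.

The chain is irreducible. Its stationary state $\mu^n_{\rm ss}$ is
therefore unique, strictly positive and, by uniqueness, translation
invariant. Denote by $\alpha^n$ the law under $\mu^n_{\rm ss}$ of
\[
\cY^n:=\frac1{n^{3/4}}\sum_{x\in\T_n}\Big(\eta(x)-\frac12\Big)
=\frac{n^{1/4}}2\,m,\qquad\text{where}\quad
m:=\frac1n\sum_{x\in\T_n}\sigma_x .
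\]
Let $V(y)=\theta y^2+y^4/2$, and let $\alpha^*$ be the probability
measure on $\R$ with density proportional to $e^{-2V}$. The main
theorem of \cite{CLT} reads as follows.

\begin{theorem}[{\cite[Theorem 2.1]{CLT}}]\label{main}
There exists $a_0>0$ such that, for $0<a\le a_0$ and $\theta\in\R$,
the measures $\alpha^n$ converge weakly to $\alpha^*$ as $n\to\infty$.
\end{theorem}

The restriction on $a$ turns out to be unnecessary.

\begin{theorem}\label{thm:all}
The conclusion of Theorem \ref{main} holds for every $a>0$.
\end{theorem}

The last two statements extend \cite[Theorem 2.3 and Corollary
2.4]{CLT} to every $a>0$. Let $\T=\R/\Z$, and let
$\lan\cdot,\cdot\ran$ be the scalar product of $L^2(\T)$. For
$H\in C^\infty(\T)$, put $\lan H\ran=\int_\T H$ and
\[
y^n(H):=\frac1{2\sqrt n}\sum_{x\in\T_n}H(x/n)\,\sigma_x .
\]

\begin{theorem}\label{thm:fast}
Let $a>0$. Under $\mu^n_{\rm ss}$, the finite-dimensional
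distributions of $\{y^n(H):H\in C^\infty(\T),\ \lan H\ran=0\}$
converge to those of the centered Gaussian field with covariance
\[
\frac14\lan H,G\ran+\frac a2\big\lan H,(-\Delta)^{-1}G\big\ran .
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $a>0$ and $H\in C^\infty(\T)$. Under $\mu^n_{\rm ss}$,
$n^{-1/4}y^n(H)$ converges in law to $\lan H\ran Y^*$, where $Y^*$ has
law $\alpha^*$.
\end{corollary}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Write $\mu=\mu^n_{\rm ss}$, let $E$ be the expectation under $\mu$,
and set $\|F\|_2=E[|F|^2]^{1/2}$. Stationarity means that $E[L_nF]=0$
for every $F$. Define $\delta=\delta_n\ge0$ by
\[
\delta^2:=\sum_{\sigma\in\Omega_n}
\Big(\sqrt{\mu(\sigma^{x,x+1})}-\sqrt{\mu(\sigma)}\Big)^2 .
\]
By translation invariance, this does not depend on $x$.

By a \emph{local function} we mean a function of the form
$q(m;\sigma_{-1},\sigma_0,\sigma_1)$, where
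$q:[-1,1]\times\{-1,1\}^3\to\R$ is bounded and may depend on $n$. We
denote by $\widetilde q(m)$ its average when $m$ is frozen and the
three spins are independent with mean $m$. The following replacement
inequality is proved in Section \ref{sec:repl}.

\begin{proposition}\label{prop:repl}
There exists an absolute constant $C$ such that, for every local
function $q$,
\[
\big|E[q-\widetilde q(m)]\big|\le
C\|q\|_\infty\big(n^2\delta^2+n^{-1}\big).
\]
\end{proposition}

We use it first to estimate $\delta$, and then to identify the limit.

\begin{lemma}\label{lem:delta}
There exists an absolute constant $a_0>0$ such that $n^3\delta^2\le1$
whenever $a\le a_0$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $U$ be a primitive of
$r\mapsto\log\frac{1+\gamma r}{1-\gamma r}$ on $[-1,1]$, and put
$w=e^{nU(m)}$ and $f=\mu/w$. We test stationarity on $\log f$.

Exchanges preserve $w$. Hence the inequality $\log t\le2(\sqrt t-1)$
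gives
\[
E[L_n^\ex\log f]
=n\sum_\sigma\mu(\sigma)\log\frac{\mu(\sigma^{0,1})}{\mu(\sigma)}
\le2n\Big(\sum_\sigma\sqrt{\mu(\sigma)\mu(\sigma^{0,1})}-1\Big)
=-n\delta^2 .
\]
The inequality $\log t\le t-1$ and the change of variables
$\sigma\mapsto\sigma^0$ give
\[
E[L_n^\G\log f]
\le nE\Big[c_0(\sigma)\Big(\frac{f(\sigma^0)}{f(\sigma)}-1\Big)\Big]
=nE\Big[c_0(\sigma^0)\frac{w(\sigma^0)}{w(\sigma)}-c_0(\sigma)\Big].
\]
A flip at $0$ changes $m$ by $-2\sigma_0/n$, and $U'$, $U''$ are
bounded. So
$w(\sigma^0)/w(\sigma)=e^{-2\sigma_0U'(m)}+O(n^{-1})$, and the last
integrand equals $q_*+O(n^{-1})$, where
\[
q_*:=c_0(\sigma^0)
\Big(\frac{1-\gamma m\sigma_0}{1+\gamma m\sigma_0}\Big)^2-c_0(\sigma).
\]
Since $E[L_n\log f]=0$, we obtain
\begin{equation}\label{eq:prod}
n^2\delta^2\le aE[q_*]+Ca/n .
\end{equation}

Averaging over $\sigma_{-1}$ and $\sigma_1$ turns $c_0(\sigma)$ into
$(1-\gamma m\sigma_0)^2$ and $c_0(\sigma^0)$ into
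$(1+\gamma m\sigma_0)^2$. Therefore $\widetilde q_*=0$. As
$\|q_*\|_\infty\le C$, Proposition \ref{prop:repl} and \eqref{eq:prod}
yield $n^3\delta^2\le C_0a(n^3\delta^2+1)$ for an absolute constant
$C_0$. Take $a_0=1/(2C_0)$.
\end{proof}

\begin{lemma}\label{lem:limit}
Fix $a>0$ and $\theta\in\R$, and assume that
$\sup_nn^3\delta^2<\infty$. Then $\sup_nE[(\cY^n)^4]<\infty$, and
$\alpha^n$ converges weakly to $\alpha^*$.
\end{lemma}

\begin{proof}
Write $Y=\cY^n$ and $\kappa=n^{-3/4}$. Let $h\in C^2(\R)$, let $\Phi$
be a primitive of $h$, and let $\|\cdot\|$ be the supremum norm on
$[-n^{1/4},n^{1/4}]$. Exchanges preserve $Y$, and a flip at $x$
changes it by $-\kappa\sigma_x$. By Taylor's formula and translation
invariance, the identity $E[L_n\Phi(Y)]=0$ becomes
\[
\kappa^{-1}E[c_0\sigma_0h(Y)]=\tfrac12E[c_0h'(Y)]+O(\kappa\|h''\|).
\]
We have $\widetilde{c_0}(m)=1-\gamma(2-\gamma)m^2$. Since
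$c_0\sigma_0=\sigma_0-\gamma(\sigma_{-1}+\sigma_1)
+\gamma^2\sigma_{-1}\sigma_0\sigma_1$, we also have
\[
\widetilde{c_0\sigma_0}(m)=(1-2\gamma)m+\gamma^2m^3
=\kappa\,(2\theta Y+8\gamma^2Y^3).
\]
Applying Proposition \ref{prop:repl} to the local functions
$c_0\sigma_0h(Y)$ and $c_0h'(Y)$, we get
\begin{equation}\label{eq:stein}
\begin{split}
E\big[(2\theta Y+8\gamma^2Y^3)h(Y)\big]
={}&\tfrac12E\big[\big(1-\gamma(2-\gamma)m^2\big)h'(Y)\big]\\
&+O\big(n^{-1/4}\|h\|+n^{-1}\|h'\|+n^{-3/4}\|h''\|\big).
\end{split}
\end{equation}

The choice $h(y)=y$ shows that $E[2\theta Y^2+8\gamma^2Y^4]$ is
bounded. Since $8\gamma^2\ge1/2$ and
$2|\theta|Y^2\le Y^4/4+4\theta^2$, so is $E[Y^4]$. In particular,
$\{\alpha^n\}$ is tight.

Let $\alpha$ be a limit point and let $h\in C_c^\infty(\R)$. As
$8\gamma^2\to2$ and $m^2=4n^{-1/2}Y^2$, equation \eqref{eq:stein}
gives $\int(h'-2V'h)\,d\alpha=0$. With $h=e^{2V}k$, this says that
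$\int k'e^{2V}d\alpha=0$ for all $k\in C_c^\infty(\R)$. Thus
$e^{2V}\alpha$ has zero distributional derivative, and is a multiple
of Lebesgue measure. Hence $\alpha=\alpha^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Lemmata \ref{lem:delta} and \ref{lem:limit}.
\end{proof}

\section{The replacement inequality}\label{sec:repl}

In this section we prove Proposition \ref{prop:repl}. The only
property of $\mu$ that we use is translation invariance, and all
constants are absolute. We begin with an integration by parts.

\begin{lemma}\label{lem:ibp}
For all $x,y\in\T_n$ and $F:\Omega_n\to\mathbb C$,
\[
\big|E[(\sigma_x-\sigma_y)F]\big|\le
4|x-y|\,\delta\,\|F\|_2+\|\nabla_{x,y}F\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\psi=\sqrt\mu$ and $\psi'(\sigma)=\psi(\sigma^{x,y})$. The
exchange of $x$ and $y$ is a product of at most $2|x-y|$
nearest-neighbor exchanges. Each of them is an isometry of
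$\ell^2(\Omega_n)$ which moves $\psi$ by $\delta$. By the triangle
inequality, $\|\psi-\psi'\|_{\ell^2}\le2|x-y|\delta$.

Write $\mu=\psi(\psi-\psi')+\psi\psi'$. Under
$\sigma\mapsto\sigma^{x,y}$, the function $\psi\psi'$ is even and
$\sigma_x-\sigma_y$ is odd. Therefore
\[
E[(\sigma_x-\sigma_y)F]
=\sum_\sigma(\sigma_x-\sigma_y)F\,\psi\,(\psi-\psi')
-\frac12\sum_\sigma(\sigma_x-\sigma_y)(\nabla_{x,y}F)\,\psi\psi' .
\]
By the Cauchy--Schwarz inequality, the first sum has modulus at most
$2\|F\|_2\|\psi-\psi'\|_{\ell^2}$, and $\sum_\sigma\psi\psi'\le1$.
\end{proof}

Put $\xi_x=\sigma_x-m$ and $\xi_A=\prod_{x\in A}\xi_x$. Let $\Lambda$
be the supremum of $\|S\|_2$ over all sums
\begin{equation}\label{eq:S}
S=\sum_{z\in\T_n}g_z\,\xi_{B+z},\qquad
g_z\in[-1,1],\quad B\subset\T_n\text{ with one or two points}.
\end{equation}
In the next proof, and several times afterwards, we use that
$t^2\le\beta t+\beta'$ implies $t\le\beta+\sqrt{\beta'}$ for
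$\beta,\beta'\ge0$.

\begin{lemma}\label{lem:lln}
We have $\Lambda\le C(n^2\delta+\sqrt n)$.
\end{lemma}

\begin{proof}
Let $S$ be as in \eqref{eq:S}. Then $|S|\le4n$. An exchange preserves
$m$ and so alters at most four terms of $S$, whence
$|\nabla_{x,y}S|\le C$. Each monomial $\xi_{B+z}$ has the form
$\xi_x\zeta$, where $\zeta=1$, or $\zeta=\xi_{x'}$ with $x'\ne x$.
Consequently,
\begin{equation}\label{eq:grad}
\|\nabla_{x,y}(\zeta S)\|_\infty\le
\begin{cases}
Cn&\text{if $\zeta=\xi_{x'}$ and $y=x'$},\\
C&\text{otherwise}.
\end{cases}
\end{equation}
Since $\xi_x=n^{-1}\sum_y(\sigma_x-\sigma_y)$, Lemma \ref{lem:ibp}
with $F=\zeta S$ gives
\[
|E[\xi_x\zeta S]|\le C(n\delta\|S\|_2+1).
\]
Summing over the $n$ monomials, we obtain
$\|S\|_2^2\le C(n^2\delta\|S\|_2+n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:repl}]
We show that
\begin{equation}\label{eq:repl}
\big|E[q-\widetilde q(m)]\big|\le C\|q\|_\infty(\delta\Lambda+n^{-1}).
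\end{equation}
This suffices, by Lemma \ref{lem:lln} and the inequality
$\sqrt n\,\delta\le n^2\delta^2+n^{-1}$.

Expand $q$ as a multilinear polynomial in the three spins, and
substitute $\sigma_x=\xi_x+m$. This gives
$q=\sum_{A\subset\{-1,0,1\}}\phi_A(m)\xi_A$, with
$\phi_\varnothing=\widetilde q$ and $|\phi_A|\le C\|q\|_\infty$. It
remains to bound $E[\phi\,\xi_A]$ when $A\ne\varnothing$ and
$\phi=\phi(m)$ satisfies $|\phi|\le1$.

If $A$ is a single point, this expectation vanishes by translation
invariance, because $\sum_x\xi_x=0$. Otherwise, after a translation,
$A=B\cup\{0\}$ with $\varnothing\ne B\subset\{-2,-1\}$. Write
\[
\xi_0=\frac1n\sum_{y=1}^{n-1}(\sigma_0-\sigma_y)
=\sum_{r=0}^{n-2}\frac{n-1-r}{n}\,(\sigma_r-\sigma_{r+1}).
\]
The terms $r=n-3$ and $r=n-2$ are $O(n^{-1})$. For every other $r$,
the bond $\{r,r+1\}$ does not meet $B$. Translating the $r$-th term by
$-r$, we find
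\[
E[\phi\,\xi_A]=E[(\sigma_0-\sigma_1)\,\phi S]+O(n^{-1}),\qquad
S=\sum_{r=0}^{n-4}\frac{n-1-r}{n}\,\xi_{B-r}.
\]
None of these sets $B-r$ meets $\{0,1\}$, so
$\nabla_{0,1}(\phi S)=0$. By Lemma \ref{lem:ibp},
$|E[\phi\,\xi_A]|\le4\delta\Lambda+C/n$, which proves \eqref{eq:repl}.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Proof of Theorem \ref{thm:all}}\label{sec:all}

Smallness of $a$ was used only to absorb a term at the end of the
proof of Lemma \ref{lem:delta}. For general $a$, we gain a small
factor by moving spins over a distance $\ell$ which is a small
fraction of $n$. Larger scales are controlled by the monotonicity of
the cubic reaction term. From now on, constants may depend on $a$ and
$\theta$, but not on $n$ or $\ell$.

For an integer $1\le\ell\le n/4$, let $p(x)=\ell^{-2}(\ell-|x|)_+$.
This is a probability on $\T_n$, with $p\le\ell^{-1}$ and
$|p(x+1)-p(x)|\le\ell^{-2}$. Put
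\[
u_x=\sum_yp(y-x)\sigma_y,\qquad v_x=u_x-m,\qquad
\tau_x=\sigma_{x-1}\sigma_x\sigma_{x+1}.
\]
Note that $|\nabla_{y,z}u_0|=|\nabla_{y,z}v_0|\le2/\ell$ for all
$y,z$. Direct computations give
\begin{gather}
L_n\sigma_x=(n^2+2a\gamma)(\sigma_{x+1}+\sigma_{x-1}-2\sigma_x)
-\frac{2a\theta}{\sqrt n}\,\sigma_x-2a\gamma^2\tau_x,\label{eq:Lsigma}\\
\Gamma F:=L_nF^2-2FL_nF
=n^2\sum_x(\nabla_{x,x+1}F)^2+a\sum_xc_x(\nabla_xF)^2.\label{eq:Gamma}
\end{gather}

\begin{lemma}\label{lem:block}
We have
\begin{equation}\label{eq:lln2}
\Lambda\le Cn\big(\|v_0\|_2+\ell\delta+\ell^{-1/2}\big).
\end{equation}
Moreover, for $|x|<\ell$ and $F:\Omega_n\to\mathbb C$,
\begin{equation}\label{eq:cube}
\big|E[(\tau_x-u_0^3)F]\big|\le C\Big(\ell\delta\|F\|_2
+\ell^{-1}\|F\|_\infty
+\max_{|y|,|z|\le\ell}\|\nabla_{y,z}F\|_\infty\Big).
\end{equation}
\end{lemma}

\begin{proof}
In the proof of Lemma \ref{lem:lln}, write instead
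$\xi_x=v_x+\sum_yp(y-x)(\sigma_x-\sigma_y)$. Use the Cauchy--Schwarz
inequality for the first term, and Lemma \ref{lem:ibp} with
\eqref{eq:grad} for the second. This gives
\[
|E[\xi_x\zeta S]|\le C(\|v_0\|_2+\ell\delta)\|S\|_2+Cn/\ell .
\]
Hence $\|S\|_2^2\le Cn(\|v_0\|_2+\ell\delta)\|S\|_2+Cn^2/\ell$, and
\eqref{eq:lln2} follows.

For \eqref{eq:cube}, write
\[
\tau_x-u_0^3=(\sigma_{x-1}-u_0)\sigma_x\sigma_{x+1}
+(\sigma_x-u_0)u_0\sigma_{x+1}+(\sigma_{x+1}-u_0)u_0^2 .
\]
Each term has the form $\sum_zp(z)(\sigma_y-\sigma_z)\zeta$, where
$|y|\le\ell$, $|\zeta|\le1$, and $|\nabla_{y,z}\zeta|\le4/\ell$ for
all but at most two values of $z$. Thus
$\sum_zp(z)\|\nabla_{y,z}\zeta\|_\infty\le8/\ell$, and it remains to
apply Lemma \ref{lem:ibp} to $\zeta F$.
\end{proof}

\begin{lemma}\label{lem:energy}
If $n\ge16a^2\theta^2$, then $\|v_0\|_2\le C(\ell\delta+n\ell^{-3/2})$.
\end{lemma}

\begin{proof}
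By \eqref{eq:Gamma} and the bounds on $p$, we have
$\Gamma v_0\le C(n^2\ell^{-3}+\ell^{-1})\le Cn^2\ell^{-3}$. Since
$E[L_nv_0^2]=0$, it follows that $-E[v_0L_nv_0]\le Cn^2\ell^{-3}$.

Because $\sum_xv_x=0$, the variable $v_0$ is orthogonal in $L^2(\mu)$
to every translation invariant function, in particular to
$\sum_x\tau_x$ and to $m^3$. By \eqref{eq:Lsigma}, the previous bound
therefore reads
\[
(n^2+2a\gamma)\|v_1-v_0\|_2^2+\frac{2a\theta}{\sqrt n}\|v_0\|_2^2
+2a\gamma^2\sum_xp(x)E[v_0\tau_x]\le Cn^2\ell^{-3}.
\]
From $v_0=n^{-1}\sum_x(v_0-v_x)$ and the triangle inequality,
$\|v_0\|_2\le n\|v_1-v_0\|_2$. So the first two terms add up to at
least $\|v_0\|_2^2/2$. For the third term, observe that
\[
E[v_0u_0^3]=E[(u_0-m)(u_0^3-m^3)]\ge0 .
\]
By \eqref{eq:cube} with $F=v_0$, we get
$E[v_0\tau_x]\ge-C(\ell\delta\|v_0\|_2+\ell^{-1})$ for $|x|<\ell$.
Altogether, $\|v_0\|_2^2\le C(\ell\delta\|v_0\|_2+n^2\ell^{-3})$,
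which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Inequalities \eqref{eq:prod} and \eqref{eq:repl} hold for every $a$,
and give $n^2\delta^2\le C(\delta\Lambda+n^{-1})$. By \eqref{eq:lln2}
and Lemma \ref{lem:energy}, for large $n$,
\[
n\delta\le C\big(\Lambda/n+n^{-1/2}\big)
\le C_1\big(\ell\delta+n\ell^{-3/2}\big),
\]
where $C_1\ge2$ does not depend on $n$ or $\ell$. Choose
$\ell=\lfloor n/(2C_1)\rfloor$. Then $C_1\ell\delta\le n\delta/2$, so
$\delta\le2C_1\ell^{-3/2}\le Cn^{-3/2}$, and Lemma \ref{lem:limit}
applies.
\end{proof}

\section{Proof of Theorem \ref{thm:fast} and Corollary
\ref{cor}}\label{sec:fast}

By the previous section and Lemmata \ref{lem:lln} and \ref{lem:limit},
for every $a>0$,
\begin{equation}\label{eq:bounds}
\delta\le Cn^{-3/2},\qquad\Lambda\le C\sqrt n,\qquad E[m^4]\le C/n .
\end{equation}
If $\lan H\ran=0$, then $|\sum_xH(x/n)|\le\|H'\|_\infty$. Writing
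$\sigma_x=\xi_x+m$, we obtain for such $H$
\begin{equation}\label{eq:var}
\|y^n(H)\|_2\le C\|H\|_{C^1}.
\end{equation}
Let $Q(H)=\frac12\lan H',H'\ran+a\lan H,H\ran$.

\begin{lemma}\label{lem:ou}
Let $H\in C^\infty(\T)$ satisfy $\lan H\ran=0$, and let
$F=e^{iy^n(H)}$. Then
\[
E[iy^n(\Delta H)F]=\tfrac12Q(H)E[F]+O(n^{-1/4}),
\]
uniformly over $H$ in bounded subsets of $C^3(\T)$.
\end{lemma}

\begin{proof}
Write $X=y^n(H)$. A nearest-neighbor exchange changes $X$ by
$O(n^{-3/2})$, and a flip changes it by $O(n^{-1/2})$. By Taylor's
formula,
\[
0=E[L_nF]=E\big[(iL_nX-\tfrac12\Gamma X)F\big]+O(n^{-1/2}).
\]
By \eqref{eq:Gamma},
\[
\Gamma X=\frac1{2n}\sum_xH'(x/n)^2(1-\sigma_x\sigma_{x+1})
+\frac an\sum_xH(x/n)^2c_x+O(n^{-1}).
\]
Since $\sigma_x\sigma_y=\xi_x\xi_y+O(|m|)$, it follows from
\eqref{eq:bounds} that
\[
\|\Gamma X-Q(H)\|_2\le C(\Lambda/n+\|m\|_2+n^{-1})\le Cn^{-1/4}.
\]
By \eqref{eq:Lsigma} and \eqref{eq:var},
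\[
\Big\|L_nX-y^n(\Delta H)
+\frac{a\gamma^2}{\sqrt n}\sum_xH(x/n)\tau_x\Big\|_2\le Cn^{-1/2}.
\]
It is thus enough to show that $|E[\tau_xF]|\le Cn^{-3/4}$ for large
$n$. Translating $H$, we may assume that $x=0$.

Take $\ell=\lfloor n^{3/4}\rfloor$. For $|y|,|z|\le\ell$ we have
$|\nabla_{y,z}F|\le C\ell n^{-3/2}$, so \eqref{eq:cube} gives
\[
|E[\tau_0F]|\le E[|u_0|^3]+Cn^{-3/4}
\le C\big(E[|m|^3]+\|v_0\|_2^2+n^{-3/4}\big).
\]
Here $E[|m|^3]\le Cn^{-3/4}$ by \eqref{eq:bounds}. Finally, by Lemma
\ref{lem:ibp},
\[
\|v_0\|_2^2=\frac1n\sum_{y,z}p(y)E[(\sigma_y-\sigma_z)v_0]
\le2n\delta\|v_0\|_2+\frac2\ell ,
\]
so that $\|v_0\|_2^2\le Cn^{-3/4}$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Let $\lan H\ran=0$, $H_t=e^{t\Delta}H$ and
$\chi_n(t)=E[e^{iy^n(H_t)}]$. By Lemma \ref{lem:ou},
$\chi_n'(t)=\frac12Q(H_t)\chi_n(t)+O(n^{-1/4})$ uniformly in $t\ge0$.
Hence, for every $T>0$,
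\[
\chi_n(0)=\chi_n(T)\exp\Big\{-\frac12\int_0^TQ(H_t)\,dt\Big\}
+O(Tn^{-1/4}).
\]
By \eqref{eq:var}, $|\chi_n(T)-1|\le C\|H_T\|_{C^1}$, which vanishes
as $T\to\infty$. Letting $n\to\infty$ and then $T\to\infty$, we see
that $y^n(H)$ converges in law to a centered Gaussian variable with
variance
\[
\int_0^\infty Q(H_t)\,dt
=\frac14\lan H,H\ran+\frac a2\big\lan H,(-\Delta)^{-1}H\big\ran .
\]
Joint convergence follows from the linearity of $H\mapsto y^n(H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have
\[
n^{-1/4}y^n(H)=\Big(\frac1n\sum_xH(x/n)\Big)\cY^n
+\frac1{2n^{3/4}}\sum_xH(x/n)\xi_x .
\]
By \eqref{eq:bounds}, the last term is $O(n^{-1/4})$ in $L^2(\mu)$.
Theorem \ref{thm:all} concludes the proof.
\end{proof}

\end{document}
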